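# Interval exchanges from shifts: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Narbel state that every minimal aperiodic one-sided shift of zero entropy is conjugate to the continuous extension of a possibly infinite interval exchange, and that the exchange is "almost finite" when the complexity is linear. We give a short, self-contained proof of the second statement, under a weaker hypothesis and with explicit bounds. The first statement is false: we give a counterexample of complexity at most $4n^2$. Its conclusion holds exactly when almost every word has a single preimage, and we show that this is automatic for complexity $o(n^2)$.

## 1. Introduction

### Definitions

We follow [LN17]; numbered references are to its arXiv version.

Let $A$ be a finite ordered alphabet and $\sigma$ the shift map on $A^{\mathbb N}$. Let $L\subset A^{\mathbb N}$ be a minimal aperiodic shift, ordered lexicographically, and let $\mu$ be any invariant Borel probability measure on $L$. Write $p(n)$ for the number of factors of length $n$, and $[u]$ for the cylinder of words of $L$ beginning with $u$. Put
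$$S=\{w\in L:\ w\text{ has at least two $\sigma$-preimages in }L\}.$$

Let $I=[0,1)$, with Lebesgue measure $\lambda$. For a map $T:I\to I$, let $D$ be the closure in $I$ of the set consisting of $0$ and the discontinuities of $T$. The *intervals of $T$* are the nonempty intervals $[x,x')$ with $x\in D$, $x'\in D\cup\{1\}$ and $(x,x')\cap D=\emptyset$. They cover $I$, except for the points at which $D$ accumulates from the right.

The map $T$ is an *interval exchange transformation* (IET) if it is right-continuous, $\lambda(D)=0$, and $T$ is a translation on each of its intervals and injective on their union. An IET is *almost finite* if:

1. it is piecewise increasing, that is, increasing on each piece of a finite partition of $I$ into half-open intervals;
2. $D$ has finitely many accumulation points;
3. $D$ lies in finitely many full orbits.

Here $x$ and $y$ are in the same *full orbit* if $T^ix=T^jy$ for some $i,j\ge0$.

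For a countable set $Z\subset(0,1)$, let $X_Z$ be $[0,1]$ with a new point $z^-$ inserted immediately to the left of each $z\in Z$. Give it the order topology.

The model of $(L,\mu)$ in [LN17] is as follows; Section 2 shows that it is well defined. Put
$$F(w)=\mu\{v\in L:v\le w\},$$
and let $Z$ be the set of points with two $F$-preimages. Define $\phi:L\to X_L:=X_Z$ by $\phi(w)=F(w)^-$ if $w$ is the smaller word of a two-point fibre of $F$, and $\phi(w)=F(w)$ otherwise. Finally, put $f_L=\phi\sigma\phi^{-1}$ and $T_L=f_L|_I$.

### Previous results

Arnoux, Ornstein and Weiss [AOW85] showed that aperiodic measure-preserving automorphisms are measurably isomorphic to infinite IETs. The two main theorems of Lopez and Narbel [LN17] are topological. They assert that $(L,\sigma)$ is topologically conjugate to $(X_L,f_L)$ and that:

- **(LN1)** if $L$ has zero topological entropy, then $T_L$ is an IET;
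- **(LN2)** if $p(n)=O(n)$, then $T_L$ is an almost finite IET.

They also note that the hypothesis of (LN1) can be replaced by $\mu(S)=0$, and this is the form recalled in [LN23]. The model is used in [AF18] as well. I know of no other proof of (LN2) and of no earlier correction of (LN1).

### Results

**Theorem A.** *The map $\phi$ is a homeomorphism, so it conjugates $(L,\sigma)$ to $(X_L,f_L)$. The map $T_L$ sends $I$ into $I$, is right-continuous and piecewise increasing, and preserves $\lambda$. Moreover:*

*(a) $T_L$ is an IET if and only if $\mu(S)=0$.*

*(b) If $K=\liminf p(n)/n$ is finite, then $T_L$ is an almost finite IET. Its discontinuities lie in at most $K$ full orbits and have at most $2K$ accumulation points in $[0,1]$.*

Part (b) contains (LN2) at full strength. We do not prove (LN1) as stated, because it is false, even if one may change the measure, the order and the model.

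**Theorem B.** *There is a minimal aperiodic binary shift with $p(n)\le4n^2$ such that $\mu(S)\ge1/6$ for every invariant probability measure $\mu$. It has zero topological entropy, and it is not conjugate to any system $(X_Z,f)$ in which $f|_I$ is an IET.*

The error is in [LN17, Lemma 3.2.10], which deduces $\mu(S)=0$ from zero entropy. Zero entropy does make $\sigma$ injective on a set of full measure. But a typical word can have a second preimage outside that set.

The last theorem gives two valid replacements for (LN1). By Theorem B, the hypothesis $o(n^2)$ cannot be weakened to $O(n^2)$.

**Theorem C.** *(a) If $p(n)=o(n^2)$, then $T_L$ is an IET.*

*(b) If $L$ has zero topological entropy, then $T_L$ is injective on a set of full measure and has derivative $1$ almost everywhere.*

### What is new

The whole proof of (LN2) is in Sections 2–4. It uses no entropy theory and no result of [LN17].

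The main simplification concerns the finiteness of the number of orbits. In [LN17] this requires a coding over an infinite alphabet, "admissible" sequences of finite partitions, a case analysis of accumulation points, and complexity estimates for a sequence of recoded shifts (part of §3.3 and the six lemmas of §4.2). All of this is replaced by one observation about the set $M_n$ of minima of the cylinders of length $n$:
$$\#M_n=p(n),\qquad M_n\cup\sigma^{-1}M_n\subset M_{n+1}.$$
We also obtain the inverse of $F$ directly from nested intervals, as in arithmetic coding, and we replace the inductively constructed infinite partition by a compactness argument.

The model, the use of factors that are not left special, and the finiteness of $S$ for linear complexity come from [LN17]. Doubling points, and comparing complexity with preimages of endpoints, are ideas used there that go back to Keane [Kea75]. Theorems B and C(a) appear to be new.

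## 2. The model

We use three standard facts. The map $\sigma$ is onto $L$, and $\mu$ has full support, because $\sigma L$ and the support of $\mu$ are nonempty closed invariant sets. Also $\mu$ has no atoms: since $\mu\{\sigma w\}\ge\mu\{w\}$, an atom would have a finite orbit.

**The coding.** For each $n$, cut $I$ into consecutive intervals $I_u$, closed on the left and open on the right, of lengths $\mu[u]>0$. Here $u$ runs through the factors of length $n$ in lexicographic order. These partitions are nested. If $u$ is a prefix of $w$, then $F(w)\in\overline{I_u}$, and the lengths of these intervals tend to $\mu\{w\}=0$. Hence the nondecreasing map $F$ is continuous.

For $x\in I$, let $c(x)\in L$ be the word whose prefixes are the $u$ with $x\in I_u$. Then
$$c^{-1}[u]=I_u,\qquad F(c(x))=x. \tag{1}$$
So $c$ is strictly increasing and right-continuous, and $c_*\lambda=\mu$. Since also $F(\max L)=1$, the map $F$ is onto $[0,1]$.

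**The conjugacy.** Suppose that $v<w$ and $F(v)=F(w)$. The open set of words strictly between $v$ and $w$ is null, hence empty. So every fibre of $F$ has at most two points. Moreover $w=\min[u]$ for any prefix $u$ of $w$ that is not a prefix of $v$. Thus $F(w)$ is the left endpoint of $I_u$, and $Z$ is a countable subset of $I$.

If $F(w)=x<1$, then $w<c(y)$ for all $y>x$, so $w\le c(x)$ by right-continuity. Thus $c(x)$ is the largest word in its fibre, that is, $\phi(c(x))=x$. Since $c(0)=\min L$, we have $0\notin Z$, and
$$c(x)\text{ is the minimum of a cylinder for every }x\in Z\cup\{0\}. \tag{2}$$

By this description of the fibres, $\phi$ is an increasing bijection. The topology of $L$ is its order topology, because open rays are open in $L$ and $L$ is compact. So $\phi$ is a homeomorphism.

**The interval map.** Let $x\in I_a$, where $a\in A$. The map $\sigma$ is strictly increasing on $[a]$, so $\sigma c(y)$ decreases strictly to $\sigma c(x)$ as $y\downarrow x$ in $I_a$. Hence $\sigma c(x)$ is neither $\max L$ nor the smaller word of a two-point fibre. It therefore lies in $c(I)$. So $T=T_L$ maps $I$ into $I$, and
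$$cT=\sigma c,\qquad T=F\sigma c. \tag{3}$$
It follows that $T$ is right-continuous, and strictly increasing on each $I_a$. It preserves $\lambda$, since
$$T_*\lambda=F_*\sigma_*\mu=F_*\mu=F_*c_*\lambda=\lambda.$$

Finally, $T$ is continuous at each $x\in I\setminus Z$. Indeed, as $y\to x$, every limit point of $c(y)$ lies in $F^{-1}(x)=\{c(x)\}$.

## 3. If $\mu(S)=0$, then $T$ is an IET

For a factor $u$, let $e(u)\ge1$ be the number of letters $a$ such that $au$ is a factor. Call $u$ *left special* if $e(u)\ge2$. Since $A$ is finite and $L$ is closed, a word belongs to $S$ exactly when all its prefixes are left special. In particular $S$ is closed.

Put $N=F(\sigma^{-1}S)$. This compact set differs from $c^{-1}\sigma^{-1}S$ only within the countable set $Z\cup\{1\}$. Hence $\lambda(N)=\mu(S)$.

**Lemma 1.** *The discontinuities of $T$ accumulate only at points of $N$. In particular, $D\subset\{0\}\cup Z\cup N$.*

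*Proof.* Let $au$ be a factor, with $a\in A$ and $u$ not left special. Then $\sigma^{-1}[u]=[au]$, so $T^{-1}I_u=I_{au}$ by (1) and (3). For $x<y$ in $I_{au}$, monotonicity gives $T^{-1}[Tx,Ty]=[x,y]$, and therefore $Ty-Tx=y-x$. So $T$ is a translation on $I_{au}$.

The cylinders $[au]$ of this kind cover $L\setminus\sigma^{-1}S$. If a closed interval $J\subset[0,1]$ misses $N$, finitely many of them cover the compact set $F^{-1}J$. The corresponding intervals $I_{au}$ cover $J\cap I$, so $J$ contains only finitely many discontinuities. ∎

Now assume that $\mu(S)=0$. Then $N$ is null, and so is $D$. By (3) and the injectivity of $c$,
$$Tx=Ty,\ x\ne y\quad\Longrightarrow\quad x,y\in N. \tag{4}$$

Let $J=[x,y]$ lie both in an interval of $T$ and in some $I_a$. Then $T$ is continuous and increasing on $J$, so $TJ=[Tx,Ty]$. By (4), $J\subset T^{-1}TJ\subset J\cup N$. Taking measures gives $Ty-Tx=y-x$. Thus, on each interval of $T$, the continuous function $Tx-x$ takes at most $\#A$ values, and so it is constant.

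Suppose that $x\ne y$ lie in intervals of $T$ and that $Tx=Ty$. Then $T(x+t)=T(y+t)$ for all small $t\ge0$. By (4), the null set $N$ contains an interval, which is impossible. Hence $T$ is an IET. ∎

## 4. Linear complexity: proof of Theorem A(b)

**Accumulation points.** Let $w_1,\dots,w_r\in S$ be distinct, with $e_1,\dots,e_r\ge2$ preimages. As soon as their prefixes of length $n$ are distinct,
$$p(n+1)-p(n)=\sum_{|u|=n}\bigl(e(u)-1\bigr)\ \ge\ \sum_{i=1}^r(e_i-1). \tag{5}$$
This holds for all large $n$, so $\sum(e_i-1)\le K$ and $\sum e_i\le2K$. Hence $\#N\le\#\sigma^{-1}S\le2K$. In particular $\mu(S)=0$, so $T$ is an IET. By Lemma 1, $D$ has at most $2K$ accumulation points.

**Orbits.** Let $M_n=\{\min[u]: u\text{ is a factor of length }n\}$, a set of $p(n)$ words. A word that is least in its cylinder of length $n$ is also least in its cylinder of length $n+1$. If $w=\min[u]$ and $aw\in L$, then $aw=\min[au]$. Therefore
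$$M_n\cup\sigma^{-1}M_n\subset M_{n+1}.$$

Suppose that $w_1,\dots,w_r\in M_k$ lie in distinct full orbits of $\sigma$, and let $n\ge k$. For each $i$ and each $0\le j\le n-k$, choose a word in $\sigma^{-j}\{w_i\}$. All the chosen words lie in $M_n$. They are distinct, because the orbits are distinct and $L$ has no periodic point. Thus
$$r(n-k+1)\le p(n)\qquad\text{for all }n\ge k,$$
and so $r\le K$.

Hence $\bigcup_kM_k$ meets at most $K$ full orbits of $\sigma$. By (3), $\sigma^ic(x)=\sigma^jc(y)$ implies $T^ix=T^jy$. So by (2), the set $Z\cup\{0\}$, which contains every discontinuity, meets at most $K$ full orbits of $T$. The rest of $D$ lies in the finite set $N$. Since $T$ is piecewise increasing, it is almost finite. ∎

This completes the proof of (LN2).

## 5. Zero entropy is not enough

### The condition $\mu(S)=0$ is necessary

The next lemma is a variant of [LN17, Lemma 3.3.2] that does not assume monotonicity.

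**Lemma 2.** *Let $Z\subset(0,1)$ be any countable set. Suppose that a homeomorphism $\psi:X_Z\to L$ conjugates a map $f$ to $\sigma$, and that $T=f|_I$ is an IET. Then $\nu=(\psi|_I)_*\lambda$ is an invariant probability measure with $\nu(S)=0$.*

*Proof.* The set $U=I\setminus D$ is open and has full measure. On it, $T$ is injective and locally a translation. So $V=TU$ is open and has full measure, $T$ preserves $\lambda$, and $g=(T|_U)^{-1}:V\to U$ is continuous. The map $\psi|_I$ is right-continuous, hence Borel. Thus $\nu$ is well defined and invariant.

Let $\kappa:X_Z\to[0,1]$ be the continuous map that identifies each $z^-$ with $z$. Suppose that $f(\xi)=y\in V$. The set $U$ is dense in $X_Z$, so we can choose $x_n\in U$ converging to $\xi$ in $X_Z$. As real numbers, $x_n\to\kappa(\xi)$ and $Tx_n\to y$. Hence $\kappa(\xi)=g(y)$.

So $y$ has only one $f$-preimage unless $g(y)\in Z$, which happens for only countably many $y\in V$. Therefore $\nu(S)=0$. ∎

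For $\psi=\phi^{-1}$ we have $\nu=c_*\lambda=\mu$. This completes the proof of Theorem A.

### Proof of Theorem B

The idea is to repeat a word many times, and then to give a positive proportion of its suffixes a second left extension, once each.

**Construction.** We define words $B_k$ over $\{a,b\}$, of lengths $h_k$, and sets $G_k$ of nonempty suffixes of $B_k$. Start with $B_0=ab$ and $G_0=\{b\}$. Let $R_k$ be the concatenation, in any order, of the words $sB_k$ with $s\in G_k$. Put
$$B_{k+1}=B_k^{\,q_k+1}R_k,\qquad G_{k+1}=\{sB_k^{\,j}R_k:\ s\in G_k,\ 1\le j\le q_k\}.$$
By induction, $B_k$ ends in $b$, and $as$ is a suffix of $B_k$ for every $s\in G_k$.

The words listed in $G_{k+1}$ have different lengths. So
$$\frac{\#G_{k+1}}{h_{k+1}}=\frac{q_k\,\#G_k}{(q_k+1)h_k+|R_k|},$$
which tends to $\#G_k/h_k$ as $q_k\to\infty$. Since $\#G_0/h_0=1/2$, we can choose the integers $q_k\ge1$ successively so that $\#G_k>h_k/3$ for all $k$. Let $\omega=\lim B_k$, and let $L$ be the orbit closure of $\omega$.

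**Minimality.** Call $B_k$ and the words $sB_k$, $s\in G_k$, the *$k$-blocks*. Each ends in $B_k$ and is a suffix of $B_k^2$. The word $B_{k+1}$ and all words of $G_{k+1}$ are concatenations of $k$-blocks, hence so is every $(k+1)$-block. Therefore
$$\omega=B_k\prod_{m\ge k}\bigl(B_m^{\,q_m}R_m\bigr)$$
is a concatenation of $k$-blocks, for every $k$. So each prefix $B_k$ occurs in $\omega$ with bounded gaps, and $L$ is minimal.

**The measure of $S$.** For $s\in G_k$, the word $sB_k$ is left special: it is preceded by $a$ in $B_kB_k$, and by $b$ in $B_kR_k$. Let $S_k\subset L$ be the clopen set of words whose prefix of length $h_k$ is left special. These sets decrease to $S$.

Every word of $G_{k+1}$ is a suffix of $B_{k+1}$ beginning with some $sB_k$. So each $(k+1)$-block of $\omega$ contains more than $h_{k+1}/3$ positions $i$ with $\sigma^i\omega\in S_k$. The block has length at most $2h_{k+1}$, so these are more than one sixth of its positions. Discarding the incomplete blocks at the two ends of a window of length $n$, we obtain
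$$\sum_{i=0}^{n-1}\mathbf 1_{S_k}(\sigma^iw)\ \ge\ \frac{n-4h_{k+1}}6$$
for all $w$ in the orbit of $\omega$. By continuity this holds for all $w\in L$.

Integrate against any invariant probability measure $\mu$, divide by $n$, and let $n\to\infty$. This gives $\mu(S_k)\ge1/6$ for all $k$, so $\mu(S)\ge1/6$. In particular $S\neq\emptyset$, so $L$ is not a periodic orbit. By Lemma 2, $L$ is not conjugate to any $(X_Z,f)$ in which $f|_I$ is an IET.

**Complexity.** We have $p(1)=2$. For $n\ge2$, choose $k$ with $h_k\le n\le h_{k+1}$. Let $P$ be the set of factors of length $n$ of $B_{k+1}^2$ that start in its initial run $B_k^{\,q_k+1}$. At most $h_k$ of them lie inside the run, and fewer than $n$ cross its right end. So $\#P\le2n$. The prefix of length $n$ of every $(k+1)$-block belongs to $P$.

An occurrence in $\omega$ of a factor of length $n$ meets at most two $(k+1)$-blocks.

- If it lies in one block, the factor occurs in $B_{k+1}^2$ starting in the first copy of $B_{k+1}$. This gives at most $\#P+|R_k|\le2n+2h_k^2\le 2n+2n^2$ factors.
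- Otherwise it is a suffix of $B_{k+1}$, of length between $1$ and $n-1$, followed by a prefix of a word of $P$. This gives at most $2n(n-1)$ factors.

Adding the two bounds gives $p(n)\le4n^2$. Hence the entropy $\lim\frac1n\log p(n)$ is zero. ∎

## 6. Proof of Theorem C

For part (a) we need a fact that is essentially due to Bugeaud and Kim [BK19]. We include a proof.

**Lemma 3.** *Let $w=w_0w_1\cdots\in A^{\mathbb N}$ be a word that is not eventually periodic. For infinitely many $m$, the words $w,\sigma w,\dots,\sigma^{m-1}w$ have distinct prefixes of length $m$.*

*Proof.* For $m\ge2$, let $\ell_m$ be the greatest length of a common prefix of two of these $m$ words. The numbers $\ell_m$ are finite, nondecreasing and unbounded. So $\ell_{m+1}>\ell_m$ for infinitely many $m$. Fix such an $m$ and write $\ell=\ell_m$. It suffices to show that $\ell<m$.

Choose $1\le d\le j<m$ such that the pair $\sigma^{j-d}w,\sigma^jw$ attains $\ell$, and put $t=j+\ell$. Then
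$$w_i=w_{i-d}\quad(j\le i<t),\qquad w_t\ne w_{t-d}.$$
Since $\ell_{m+1}>\ell$, there is $1\le d'\le m$ such that
$$w_i=w_{i-d'}\quad(m\le i\le m+\ell).$$
If $\ell\ge m$, then $t$ and $t-d$ lie in $[m,m+\ell]$, and $t-d'$ lies in $[j,t)$. So $w_t=w_{t-d'}=w_{t-d'-d}=w_{t-d}$, a contradiction. ∎

**Proof of (a).** By Birkhoff's ergodic theorem, the orbit of some $w\in L$ visits $S$ with frequency at least $\mu(S)$. By Lemma 3, for infinitely many $m$ the set $S$ contains at least $(\mu(S)-o(1))m$ words with distinct prefixes of length $m$. Summing (5) over $m\le n<2m$ gives
$$p(2m)\ge(\mu(S)-o(1))\,m^2$$
for these $m$. If $p(n)=o(n^2)$, this forces $\mu(S)=0$, and Theorem A(a) applies. ∎

**Proof of (b).** The entropy of $\mu$ is at most the topological entropy, and it equals the conditional entropy of the first letter $w_0$ given $\sigma w$ [Wal82, Chapters 4 and 8]. So there is a Borel map $\alpha:L\to A$ with $w_0=\alpha(\sigma w)$ for $\mu$-almost every $w$.

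Put $C_a=\{y\in I:\alpha(c(y))=a\}$. On a set of full measure, $x\in I_a$ if and only if $Tx\in C_a$. The map $T$ is injective on this set, because it is injective on each $I_a$. For $x<y$ in $I_a$,
$$y-x=\lambda\bigl(I_a\cap T^{-1}[Tx,Ty]\bigr)=\lambda\bigl(C_a\cap[Tx,Ty]\bigr).$$
For almost every $x\in I_a$, the map $T$ is continuous at $x$ and $Tx$ is a Lebesgue density point of $C_a$. At such a point, the last formula shows that $(y-x)/(Ty-Tx)\to1$ as $y\to x$ from either side. ∎
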